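\documentclass[a4paper,UKenglish,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=25.4mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]}{\end{proof}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\imb}{\operatorname{imb}}

\title{Well-Quasi-Ordering Eulerian Digraphs: Unbounded~Degree and Alternating~Fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
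\maketitle

\begin{abstract}
Eulerian digraphs of bounded treewidth and bounded degree are well-quasi-ordered by strong immersion, and a single vertex of large degree can destroy this property. The known counterexample is an alternating path with an apex, which we call an alternating fan. We prove that it is the only obstruction among Eulerian digraphs that have bounded treewidth and exclude some complete digraph as a weak immersion. In this setting neither the degrees nor the number of vertices of large degree are bounded. A class that is closed under strong immersion within this setting is well-quasi-ordered, with vertex labels from an arbitrary well-quasi-order, if and only if it omits some alternating fan. The main tool is a substitute for Menger's theorem in an Eulerian digraph from which a few vertices have been deleted: along a sequence of nested minimum cuts, directed linking fails only a bounded number of times unless there is a long alternating fan. We conclude with a new antichain, which shows that the excluded weak immersion cannot be dispensed with.
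\end{abstract}

\section{Introduction}

A quasi-order $\preceq$ is a \emph{well-quasi-order} if every infinite sequence $x_1,x_2,\ldots$ has indices $i<j$ with $x_i\preceq x_j$. For a containment relation on graphs, this implies that every closed class is described by finitely many obstructions. Kruskal \cite{Kru} proved that trees are well-quasi-ordered by topological containment. Robertson and Seymour proved that graphs are well-quasi-ordered by minors \cite{GM20} and by weak immersion \cite{GM23}.

A \emph{(weak) immersion} of a digraph $H$ in a digraph $G$ maps the vertices of $H$ injectively to vertices of $G$, the \emph{branch vertices}. It maps the edges of $H$ to pairwise edge-disjoint directed trails with the corresponding endpoints. It is \emph{strong} if none of these trails has a branch vertex as an internal vertex, and we then write $H\hookrightarrow G$. If the vertices carry labels from a quasi-order $\Omega$, we also ask that the label of each vertex be at most the label of its image. We call a class of digraphs \emph{labelled well-quasi-ordered} if, for every well-quasi-order $\Omega$, its $\Omega$-labelled members are well-quasi-ordered by strong immersion. This is the form of the property that inductive arguments require.

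\paragraph{Directed Graphs.}
Digraphs are not well-quasi-ordered by either kind of immersion. The reason is that a path whose edges alternate in direction cannot be shortened. Liu and Muzi \cite{LM} proved that digraphs without long alternating paths are labelled well-quasi-ordered, in analogy with Ding's theorem on subgraphs \cite{Ding}. Some classes are well-quasi-ordered although their members contain long alternating paths. Examples are tournaments \cite{CS} and semi-complete digraphs \cite{BPP}.

\paragraph{Eulerian Digraphs.}
A digraph is \emph{Eulerian} if in-degree and out-degree agree at every vertex. Johnson \cite{Joh} conjectured that Eulerian digraphs of bounded degree are well-quasi-ordered by strong immersion. Cavallaro, Kawarabayashi and Kreutzer proved this for digraphs that are Euler-embeddable in a fixed surface \cite{CKK25} and, with labels, for digraphs of bounded treewidth \cite{CKK26}. See also Lunel and Maria \cite{LuM}. They also showed that the degree bound is needed, already for treewidth two and a single vertex of large degree. Their antichain is the following, except that they mark its ends by forks where we use labels.

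For $k\geq2$, the \emph{alternating fan} $Z_k$ has vertices $b,z_1,\ldots,z_k$. For $i<k$ there is one edge between $z_i$ and $z_{i+1}$, directed from the odd index to the even one. Edges between the \emph{apex} $b$ and the $z_i$ are then added so that every $z_i$ has in-degree and out-degree two. The result is Eulerian, and $b$ has degree $2k+2$.

\begin{observation}\label{obs:antichain}
Give $z_1$ and $z_k$ one label and all other vertices of $Z_k$ a second, incomparable label. Then $Z_2,Z_3,\ldots$ is an antichain for strong immersion.
\end{observation}
\begin{proof}
A strong immersion of $Z_k$ in $Z_l$ maps the apex to the apex, as all other vertices have degree four. No directed trail of $Z_l-b$ has two edges. So the path $Z_k-b$ is mapped to a path with $k-1$ edges that joins the two ends of $Z_l-b$, and $k=l$.
\end{proof}

\paragraph{Unbounded Degree.}
The last section of \cite{CKK26} contrasts this antichain with a positive result for weak immersion. That leaves open which classes of unbounded degree are well-quasi-ordered by \emph{strong} immersion. Large degree alone is not the obstruction: a directed path with every vertex joined to an apex in both directions does no harm.

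Let $\UU(w,h)$ be the class of Eulerian digraphs that have treewidth at most $w$ and do not weakly immerse the complete digraph $\vec K_h$. Every class of bounded treewidth with a bounded number of vertices of large degree lies in some $\UU(w,h)$. This covers the classes studied in \cite{CKK26}. Members of $\UU(w,h)$ may, however, have any number of vertices of arbitrarily large degree. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $w,h,k\geq2$. The class of all $G\in\UU(w,h)$ with $Z_k\not\hookrightarrow G$ is labelled well-quasi-ordered.
\end{theorem}

A bound on the degrees excludes both $\vec K_h$ and $Z_k$ for large $h$ and $k$. So Theorem~\ref{thm:main} contains the theorem of \cite{CKK26} on Eulerian digraphs of bounded treewidth and degree. Since all alternating fans lie in $\UU(2,4)$, combining it with Observation~\ref{obs:antichain} gives an exact dichotomy.

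\begin{corollary}\label{cor:dichotomy}
Let $w\geq2$ and $h\geq4$. Let $\CCC\subseteq\UU(w,h)$ contain every member of $\UU(w,h)$ that strongly immerses in a member of $\CCC$. Then the following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $\CCC$ is labelled well-quasi-ordered.
\item The members of $\CCC$, labelled with two incomparable labels, are well-quasi-ordered by strong immersion.
\item Some alternating fan is not in $\CCC$.
\end{enumerate}
\end{corollary}

In particular, for these $w$ and $h$ and any digraph $H$, the members of $\UU(w,h)$ that do not strongly immerse $H$ are labelled well-quasi-ordered if and only if $H\hookrightarrow Z_k$ for some $k$.

One might hope to drop the excluded weak immersion from Theorem~\ref{thm:main}. This is not possible, because of a second antichain of a different nature.

\begin{theorem}\label{thm:second}
The class of Eulerian digraphs $G$ of treewidth at most $8$ with $Z_6\not\hookrightarrow G$ is not labelled well-quasi-ordered.
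\end{theorem}

We do not know whether the bound on the treewidth can be dropped.

\begin{conjecture}
For all $h,k\geq 2$, the Eulerian digraphs that neither weakly immerse $\vec K_h$ nor strongly immerse $Z_k$ are labelled well-quasi-ordered.
\end{conjecture}

This would imply Johnson's conjecture. We prove neither that conjecture nor the conjecture of \cite{CKK26} on weak immersion. All our positive results assume bounded treewidth.

\paragraph{The Proof.}
The argument for bounded degree rests on Menger's theorem. In an Eulerian digraph, two nested cuts of equal order with no smaller cut between them are joined by directed trails that use all their edges. A vertex of large degree, once it is a branch vertex, is unavailable for routing. What remains after its deletion is not Eulerian, and Menger's theorem fails there.

Our main step, Theorem~\ref{thm:corridor}, says that it can fail only a bounded number of times along a sequence of nested minimum cuts, unless $Z_k\hookrightarrow G$. The difficulty is that $Z_k$ must be obtained as an \emph{Eulerian} strong immersion, so inconvenient edges cannot simply be deleted. We take an undirected linkage that changes direction as rarely as possible and keep one of its paths. From the other paths we keep alternately only the forward edges and only the backward edges. A counting argument finds places where we can change from one regime to the other and remain Eulerian.

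The surrounding framework is known. We use the Lemma on Trees of Robertson and Seymour \cite{GM4} and the linked decompositions of Geelen, Gerards and Whittle \cite{GGW}, as does \cite{CKK26}. Our networks are a simplified form of the knitworks of \cite{CKK26}. The use of Gomory--Hu trees for excluded immersions in Eulerian digraphs is due to DeVos, McDonald, Mohar and Scheide \cite{DMMS}. The idea of bounding how often linking fails along a branch of a decomposition appears in the work of Liu and Thomas on topological minors \cite{LT}.

\section{Preliminaries}

\subsection{Well-Quasi-Ordering}

Every infinite sequence in a well-quasi-order has an infinite non-decreasing subsequence. Finite products and finite disjoint unions of well-quasi-orders are well-quasi-orders. By Higman's Theorem \cite{Hig}, the finite multisets over a well-quasi-order are well-quasi-ordered by injections that do not decrease any element. We use these facts freely.

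\subsection{Graph Theory}

Digraphs are finite and may have loops and parallel edges. Degree, connectivity and treewidth refer to the underlying undirected graph. For $Y\subseteq V(G)$, the cut $\delta_G(Y)$ is the set of edges with exactly one end in $Y$, and $d_G(Y)=|\delta_G(Y)|$. The complete digraph $\vec K_h$ has $h$ vertices and one edge for each ordered pair of distinct vertices.

\emph{Trails} are always directed. A \emph{route} is a walk in the underlying graph. A visit of a route to an internal vertex is a \emph{source} if the two edges used there both leave the vertex, and a \emph{sink} if they both enter it. Sources and sinks are the \emph{reversals} of the route. They alternate along it and cut it into directed \emph{stretches}. A stretch is \emph{forward} if it is directed along the route and \emph{backward} otherwise. Cutting a closed subwalk out of a route does not increase the number of reversals.

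\subsection{Immersions}

To \emph{split off} a vertex of an Eulerian digraph, pair each incoming edge with an outgoing edge, replace each pair by a single edge, and delete the vertex. A digraph obtained from an Eulerian subgraph of $G$ by splitting off vertices strongly immerses in $G$. The following is folklore.

\begin{lemma}\label{lem:menger}
Let $u\neq v$ be vertices of an Eulerian digraph, and suppose that every cut separating them has at least $2t$ edges. Then there are $t$ directed paths from $u$ to $v$ and $t$ directed paths from $v$ to $u$, all pairwise edge-disjoint.
\end{lemma}

\section{Networks}

\subsection{Pieces and Torsos}

\begin{definition}[Networks]
Let $\Omega$ be a quasi-order. An \emph{$\Omega$-network} is a loopless digraph $G$ with a labelling $\Phi\colon V(G)\to\Omega$ and a set of \emph{ordered} vertices. Each ordered vertex carries a linear order on its incident edges. An \emph{embedding} of one network in another is a label-respecting strong immersion $\eta$ such that
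\begin{enumerate}[label=(\arabic*)]
\item a vertex $v$ is ordered if and only if $\eta(v)$ is, and
\item if $v$ is ordered, then $v$ and $\eta(v)$ have the same degree, and the $i$-th edge at $v$ is mapped to a trail whose edge at $\eta(v)$ is the $i$-th one.
\end{enumerate}
\end{definition}

Embeddings compose. Networks are always compared by embedding, and they need not be Eulerian.

\begin{lemma}\label{lem:small}
Let $\Omega$ be a well-quasi-order. A class of $\Omega$-networks in which the number of vertices and the degrees of the ordered vertices are bounded is well-quasi-ordered.
\end{lemma}
\begin{proof}
Pass to a subsequence in which the vertex set, the ordered vertices, the edges at ordered vertices and their orders are constant. Pass to a further subsequence in which each label, and the number of edges from $u$ to $v$ for each pair $u,v$ of unordered vertices, is non-decreasing. The identity is then an embedding.
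\end{proof}

\begin{definition}[Pieces]
Let $G$ be a network and $Y\subseteq V(G)$. The \emph{piece} $G|Y$ arises from $G$ by replacing $V(G)\setminus Y$ with a single unordered vertex, the \emph{root}, and deleting loops. The root receives a new label $\star_t$, where $t=d_G(Y)$, which is comparable only to itself. An \emph{ordered piece} arises from $G|Y$ by making the root an ordered vertex, using any order of $\delta_G(Y)$.
\end{definition}

An embedding of $G|Y$ in $G'|Y'$ maps root to root and induces a bijection from $\delta_G(Y)$ to $\delta_{G'}(Y')$.

\begin{lemma}\label{lem:orders}
If a set of pieces with roots of bounded degree is well-quasi-ordered, then so is the set of all corresponding ordered pieces.
\end{lemma}
\begin{proof}
Given a sequence of ordered pieces, pass to a subsequence in which the roots have a common degree $t$ and each piece embeds in the next when the order at the root is ignored. These embeddings induce permutations $\sigma_1,\sigma_2,\ldots$ of $\{1,\ldots,t\}$. Two of the products $\sigma_i\cdots\sigma_1$ coincide. So some composition of consecutive embeddings induces the identity.
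\end{proof}

\begin{definition}[Decompositions and Torsos]
A \emph{decomposition} of a network $G$ is a finite rooted tree whose root is incident with a single edge, the \emph{top edge}, together with a set $Y_e\subseteq V(G)$ for every tree edge $e$. We require that $Y_e=V(G)$ for the top edge, and that the sets of the child edges of any edge $e$ be pairwise disjoint subsets of $Y_e$.

The \emph{torso} at $e$ arises from $G|Y_e$ as follows. For every child edge $f$, fix an order of $\delta_G(Y_f)$ and replace $Y_f$ with a single vertex $y_f$, deleting loops. Order the edges at $y_f$ by the fixed order, and label $y_f$ with the corresponding ordered piece of $G|Y_f$. These new labels are compared with each other by embedding and are incomparable with all other labels.
\end{definition}

We call $Y\subseteq V(G)$ \emph{free} if there are a vertex $c\in Y$ and pairwise edge-disjoint directed paths, one for each $g\in\delta_G(Y)$, with the following property. The path for $g$ has $c$ at one end and the edge $g$ at the other, and its remaining edges lie in $G[Y]$.

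\begin{lemma}\label{lem:glue}
Let $e$ and $e'$ be edges of decompositions of $G$ and $G'$, and let $\eta$ embed the torso at $e$ in the torso at $e'$. Suppose that $Y_{f'}$ is free for every child edge $f'$ of $e'$ for which $y_{f'}$ is not a branch vertex of $\eta$. Then $G|Y_e$ embeds in $G'|Y_{e'}$.
\end{lemma}
\begin{proof}
For each child edge $f$ of $e$ we have $\eta(y_f)=y_{f'}$ for some $f'$, and the labels provide an embedding of the ordered piece at $f$ in the ordered piece at $f'$. Both this embedding and $\eta$ send the $i$-th edge of $\delta_G(Y_f)$ to a trail ending in the $i$-th edge of $\delta_{G'}(Y_{f'})$. Join the two trails along this edge.

If $y_{f'}$ is not a branch vertex, replace each passage of a trail through $y_{f'}$ by the two paths that join its edges to the vertex $c$ of the free set $Y_{f'}$. No branch vertex lies in $Y_{f'}$, so the resulting immersion is strong.
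\end{proof}

\subsection{A Lemma on Trees}

Let $\omega$ assign integers to the edges of a rooted forest. A pair $(e,f)$ of edges is \emph{$\omega$-linked} if $f$ lies below $e$, $\omega(e)=\omega(f)$, and every edge on the path between them has value at least $\omega(e)$.

\begin{theorem}[{\cite{GM4}; see \cite[Theorem 3.1]{GGW}}]\label{thm:trees}
Let $F$ be a countable union of finite rooted trees, and let $\omega$ take finitely many values on $E(F)$. Let $\preceq$ be a quasi-order on $E(F)$ without infinite strictly descending sequences, such that $f\preceq e$ whenever $(e,f)$ is $\omega$-linked. If $E(F)$ is not well-quasi-ordered, then it contains an infinite antichain $\AAA$ such that the child edges of the edges in $\AAA$ are well-quasi-ordered.
\end{theorem}

\begin{corollary}\label{cor:trees}
Let $\Omega$ be a well-quasi-order and $\CCC$ a class of $\Omega$-networks. Suppose that every $G\in\CCC$ has a decomposition and a function $\omega$ from its edges to the non-negative integers, with $\omega(e)$ and $d_G(Y_e)$ uniformly bounded, such that the following hold.
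\begin{enumerate}[label=(\alph*)]
\item If $(e,f)$ is $\omega$-linked, then $G|Y_f$ embeds in $G|Y_e$.
\item Let $\AAA$ be any set of edges of these decompositions. If the labels of the torsos at $\AAA$ come from a well-quasi-order, then the pieces at $\AAA$ are well-quasi-ordered.
\end{enumerate}
Then $\CCC$ is well-quasi-ordered.
\end{corollary}
\begin{proof}
Given a sequence in $\CCC$, let $F$ be the union of the decomposition trees, and compare edges by embedding of their pieces. Embeddings do not decrease the number of vertices or edges, so Lemma~\ref{lem:small} rules out infinite strictly descending sequences. Suppose that Theorem~\ref{thm:trees} yields an antichain $\AAA$. By Lemma~\ref{lem:orders}, the labels of the torsos at $\AAA$ come from a well-quasi-order, contrary to (b). So $E(F)$ is well-quasi-ordered, and in particular the top edges are.
\end{proof}

\section{Finding Alternating Fans}

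\subsection{Fans}

\begin{definition}[Fans]
Let $G$ be a digraph and $X\subseteq V(G)$. A \emph{fan of length $m$ with hub $X$} consists of distinct vertices $y_1,\ldots,y_m\notin X$, alternately called sources and sinks, and the following pairwise edge-disjoint trails:
\begin{enumerate}[label=(\arabic*)]
\item for each $i<m$, a trail between $y_i$ and $y_{i+1}$, directed from the source to the sink;
\item for each source two trails from $X$ to it, and for each sink two trails from it to $X$. These are the \emph{feeders}.
\end{enumerate}
No trail may have an internal vertex in $X\cup\{y_1,\ldots,y_m\}$.
\end{definition}

\begin{lemma}\label{lem:hub}
For all $k,s,\theta$ there is $m$ such that the following holds. Suppose that an Eulerian digraph $G$ has a fan of length $m$ whose hub has at most $s$ vertices and whose vertices $y_i$ have degree less than $\theta$. Then $Z_k\hookrightarrow G$.
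\end{lemma}
\begin{proof}
Put $\ell=k+3$. A fan of length $\ell$ with a one-vertex hub yields $Z_k$. Indeed, take $k$ consecutive vertices among $y_2,\ldots,y_{\ell-1}$, starting with a source. Each of the two outermost ones needs one more trail to or from the hub. This is provided by the trail to its unused neighbour together with a feeder of that neighbour.

Put $\beta=\ell(\theta+2)$, $q=\beta+2\ell$ and $M=2qs$, and let $m=2^s(M+1)\ell$. Cut the given fan into fans of length $\ell$. For $M+1$ of them, say $F_0,\ldots,F_M$, the feeders meet the hub in the same set $X'$. Fix $b\in X'$.

Delete from $G$ the edges of $F_0$ and its $\ell$ sources and sinks. In the remaining digraph, the differences between in- and out-degree have absolute values summing to at most $\beta$. Make it Eulerian by adding a vertex $u$ of degree at most $\beta$. Then add a vertex $u'$, joined to each $x\in X'\setminus\{b\}$ by $q$ edges in each direction.

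The fans $F_1,\ldots,F_M$ are edge-disjoint connected subgraphs of this digraph, and each contains $X'$. So a cut separating $u'$ from $b$ either has at least $M$ edges or contains all edges at $u'$. By Lemma~\ref{lem:menger}, there are pairwise edge-disjoint directed paths, $q$ from $x$ to $b$ and $q$ from $b$ to $x$ for each $x\in X'\setminus\{b\}$, all avoiding $u'$. At most $\beta$ of them use $u$. The others suffice to extend the $2\ell$ feeders of $F_0$ to $b$. This gives a fan of length $\ell$ with hub $\{b\}$.
\end{proof}

\begin{lemma}\label{lem:alternation}
Let $G$ be an Eulerian digraph, let $b\in V(G)$, and let $u,v$ be distinct vertices in the same component of $G-b$. If every route from $u$ to $v$ in $G-b$ has at least $m$ reversals, then $G$ has a fan of length at least $m$ with hub $\{b\}$.
\end{lemma}
\begin{proof}
Let $P$ be a route from $u$ to $v$ in $G-b$ with as few reversals as possible. We may assume that it repeats no vertex. Let $S$ consist of $b,u,v$ and the reversals of $P$. The edges of $G-E(P)$ decompose into closed trails and trails between distinct vertices of $S\setminus\{b\}$. Two of the latter end at each source of $P$, and two start at each sink.

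Consider such a trail ending at a source $y$. Let $x$ be its last vertex in $S\setminus\{y\}$, and let $T$ be its part from $x$ to the next visit of $y$. If $x\neq b$, replace the part of $P$ between $x$ and $y$ by $T$. Then $y$ ceases to be a reversal and no new reversal arises, contrary to the choice of $P$. So $T$ runs from $b$ to $y$ and has no internal vertex in $S$.

Symmetrically, each trail starting at a sink $y$ contains a trail from $y$ to $b$ that precedes every other visit of $b$ and has no internal vertex in $S$. All these trails are pairwise edge-disjoint. Together with the stretches of $P$ they form the fan.
\end{proof}

\subsection{Blocked Corridors}

\begin{definition}[Corridors]
Let $D$ be a digraph. A \emph{corridor of width $t$} is a sequence $Y_0\supseteq Y_1\supseteq\cdots\supseteq Y_r$ of subsets of $V(D)$ such that $d_D(Y_i)=t$ for all $i$, and $d_D(Y)\geq t$ whenever $Y_0\supseteq Y\supseteq Y_r$.

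A pair $Y\supseteq Y'$ with $d_D(Y)=d_D(Y')=t$ is \emph{open} if there are $t$ edge-disjoint trails, each with one end edge in $\delta_D(Y)$, the other end edge in $\delta_D(Y')$, and all internal vertices in $Y\setminus Y'$. A single edge lying in both cuts counts as such a trail. Otherwise the pair is \emph{blocked}.
\end{definition}

If $(Y,Y')$ and $(Y',Y'')$ are open, then so is $(Y,Y'')$. If $D$ is a network and $(Y,Y')$ is open, then $D|Y'$ embeds in $D|Y$. The following is the main result of this section.

\begin{theorem}\label{thm:corridor}
For all $k,s,\theta,t$ there is $n$ such that the following holds. Let $G$ be a loopless Eulerian digraph, and let $X$ be a set of at most $s$ vertices that contains all vertices of degree at least $\theta$. Let $Y_0\supseteq\cdots\supseteq Y_r$ be a corridor of width $t$ in $D=G-X$. If at least $n$ of the pairs $(Y_{i-1},Y_i)$ are blocked, then $Z_k\hookrightarrow G$.
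\end{theorem}
\begin{proof}
We may assume that $t\geq1$, since otherwise no pair is blocked. Take $m$ from Lemma~\ref{lem:hub} and put
\[
K=(2t+1)(m+1),\qquad M=2Kt(2t+1),\qquad n=M^t.
\]
Let $W=Y_0\setminus Y_r$. We picture the \emph{segments} $Y_{i-1}\setminus Y_i$ as arranged from left to right.

\medskip\noindent\emph{Lanes, chains and junctions.}
A \emph{flow} is a set $L\subseteq E(D)$ in which each edge is given a \emph{flow direction}, possibly opposite to its direction in $D$, subject to three conditions:
\begin{itemize}
\item all edges of $\delta_D(Y_0)$ and $\delta_D(Y_r)$ are in $L$ and carry flow to the right;
\item every other edge of $L$ has both ends in $W$;
\item flow is conserved at every vertex of $W$.
\end{itemize}
A flow exists by the undirected version of Menger's theorem. Every flow uses all edges of every cut $\delta_D(Y_i)$, from left to right.

For $z\in W$, let $\imb_L(z)$ be the number of edges of $L$ with tail $z$ minus the number with head $z$, where heads and tails are taken in $D$. The \emph{cost} of $L$ is $\sum_{z\in W}|\imb_L(z)|$. If $L$ is decomposed into routes that follow the flow, then its cost is at most twice their total number of reversals. Choose $L$ of minimum cost and, subject to this, with as few edges as possible.

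At each $z\in W$, pair the edges of $L$ that bring flow in with those that take flow out. As far as possible, pair two edges that both agree with the flow direction or both oppose it. Exactly $|\imb_L(z)|/2$ pairs remain. They are all sources if $\imb_L(z)>0$ and all sinks if $\imb_L(z)<0$.

Next pair the edges of $G$ at $z$ that are not in $L$, as far as possible an incoming edge with an outgoing one. As $G$ is Eulerian, again exactly $|\imb_L(z)|/2$ pairs remain, and they are reversals of the opposite kind. Match each reversing pair in $L$ with a reversing pair outside $L$ at the same vertex. We call the resulting quadruple of edges a \emph{junction}, and we call it a source or a sink according to its pair in $L$. The cost of $L$ is twice the number of junctions.

Following the pairs decomposes $L$ into routes. Removing a closed route, or a closed subwalk of a route, would reduce $|L|$ without raising the cost. So $L$ consists of $t$ routes from left to right, none of which repeats a vertex of $W$. These are the \emph{lanes}. Each lane crosses each cut $\delta_D(Y_i)$ exactly once.

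Following the pairs also decomposes the edges outside $L$ that meet $W$ into routes, which we call \emph{chains}. A chain is closed or has both ends in $X$. It crosses no cut $\delta_D(Y_i)$, so all its junctions lie in one segment. Every junction lies on one lane and one chain, and the junctions are precisely the reversals of the lanes and of the chains.

\begin{claim}\label{cl:chains}
A closed chain has no junction. No chain has two junctions on the same lane.
\end{claim}
\begin{claimproof}
Adding a closed chain to $L$ gives a flow in which the contributions of its junctions to the imbalance have become zero, while nothing else changes. So it has no junction.

Suppose that a chain has two junctions on a lane $P$. Replace the part of $P$ between them by the part of the chain between them. At each of these two junctions, the new flow uses one incoming and one outgoing edge of $D$, so they contribute zero. Every other junction contributes $0$ or $\pm2$, and pairs outside junctions contribute zero. Hence the cost decreases, a contradiction.
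\end{claimproof}

\noindent\emph{Choosing a lane.}
The segment of a blocked pair contains a junction, for otherwise the lanes show that the pair is open. After omitting some of the sets $Y_i$, we may assume that there are $n$ segments and that each contains a junction. Associate with each segment the set of lanes that have a junction in it.

A sequence of $M^u$ non-empty sets whose union has at most $u$ elements contains $M$ consecutive intervals with the same union. To see this, cut it into $M$ intervals of equal length. If one of them has a smaller union than the whole sequence, apply induction to it.

We therefore find a non-empty set $I$ of lanes and $M$ consecutive intervals of segments such that, in each interval, exactly the lanes of $I$ have junctions. Group these intervals into $2Kt$ consecutive \emph{windows} of $2t+1$ intervals each. Let $W'$ be the union of the windows.

In each window, some lane of $I$ has the fewest junctions. Hence there are a lane $P\in I$ and windows $W_1,\ldots,W_{2K}$, from left to right, in each of which $P$ has the fewest junctions among the lanes of $I$.

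Suppose that $P$ has $a$ junctions in $W_j$. Then $a\geq2t+1$, and at most $\lceil a/2\rceil$ of them are sources. Any lane $P'\in I\setminus\{P\}$ has at least $a$ junctions in $W_j$, and by Claim~\ref{cl:chains} they lie on distinct chains. At least $\lfloor a/2\rfloor\geq t$ of these chains contain no source of $P$. Likewise, at least $t$ of them contain no sink of $P$.

For each even $j$ and each $P'\in I\setminus\{P\}$, we can therefore choose one junction of $P'$ in $W_j$, called a \emph{switch}, so that:
\begin{itemize}
\item distinct switches lie on distinct chains;
\item if $j\equiv2\pmod4$, the chain of the switch contains no source of $P$;
\item if $j\equiv0\pmod4$, the chain of the switch contains no sink of $P$.
\end{itemize}

\noindent\emph{An Eulerian subgraph.}
Let $G^*$ arise from $G$ by identifying all vertices outside $W'$ into one vertex $b$ and deleting loops. We choose a set of \emph{kept} edges of $G^*$.

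Keep all edges of $P$, and no edge of a lane outside $I$. A lane $P'\in I\setminus\{P\}$ starts in \emph{backward mode} and changes between backward and \emph{forward mode} at each of its switches. In backward mode we keep exactly its backward stretches, and in forward mode exactly its forward stretches. Thus, throughout a window $W_j$ with $j$ odd, all these lanes are in backward mode if $j\equiv1\pmod4$ and in forward mode if $j\equiv3\pmod4$.

Call a junction in $W'$ \emph{ordinary} if it is neither a switch nor a junction of $P$. Exactly one of the two lane edges of an ordinary junction is kept.

\begin{claim}\label{cl:eulerian}
We can keep a set of stretches of chains so that every junction in $W'$ has as many kept chain edges as kept lane edges.
\end{claim}
\begin{claimproof}
Keep nothing of a chain without junctions. Traverse any other chain in $W'$ from one end to the other. It is not closed, by Claim~\ref{cl:chains}. We give each of its stretches a sign. A stretch with sign $+$ is kept if and only if it is forward, and a stretch with sign $-$ if and only if it is backward.

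At an ordinary junction we need exactly one chain edge, which means that the sign does not change. At any other junction we need both chain edges or neither. If the junction is a source, the chain has a sink there, so its stretch before the junction is forward and the one after it is backward. If the junction is a sink, it is the other way round. The requirements are therefore as follows.
\begin{center}
\begin{tabular}{l|c|c|c}
 & kept at a source & kept at a sink & change of sign\\ \hline
source of $P$ & both & & $+$ to $-$\\
sink of $P$ & & both & $-$ to $+$\\
switch from backward to forward mode & both & neither & $+$ to $-$\\
switch from forward to backward mode & neither & both & $-$ to $+$
\end{tabular}
\end{center}
The chain contains at most one junction of $P$ and at most one switch. If it contains both, then they require opposite changes, by the choice of the switches. So suitable signs exist.
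\end{claimproof}

At a junction, the lane edges and the chain edges point in opposite ways. Every other pair consists of an incoming and an outgoing edge, which are kept together or not at all. So the kept edges form an Eulerian subgraph of $G^*$.

Let $z_1,\ldots,z_N$ be the vertices of the junctions of $P$ in $W'$, in the order of $P$. Split off every other vertex of $W'$ in the kept subgraph. In doing so, use the given pairs outside junctions, and at a junction pair each kept lane edge with a kept chain edge. This gives an Eulerian digraph $G'\hookrightarrow G^*$ on $\{b,z_1,\ldots,z_N\}$. The stretches of $P$ become edges between consecutive $z_i$, so $G'-b$ is connected.

\begin{claim}\label{cl:oneway}
Let $j\equiv1\pmod4$, and let $z_p,z_{p+1}\in W_j$ bound a backward stretch of $P$. Then $G'$ has no edge from $\{z_1,\ldots,z_p\}$ to $\{z_{p+1},\ldots,z_N\}$.

Let $j\equiv3\pmod4$, and let $z_p,z_{p+1}\in W_j$ bound a forward stretch of $P$. Then $G'$ has no edge from $\{z_{p+1},\ldots,z_N\}$ to $\{z_1,\ldots,z_p\}$.
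\end{claim}
\begin{claimproof}
Reversing all edges of $G$ turns the second statement into the first, so we prove the first. Suppose that $G'$ has an edge from $z_i$ to $z_{i'}$ with $i\leq p<i'$. It comes from a trail $Q$ of kept edges inside $W'$ that has no internal vertex among $z_1,\ldots,z_N$. The edges of $P$ are paired only with each other, and the stretch between $z_p$ and $z_{p+1}$ is backward. So $Q$ uses no edge of $P$.

In the two cuts bounding $W_j$, every kept edge outside $P$ lies on a backward stretch and so points to the left. The vertex $z_i$ is not to the right of $W_j$, and $z_{i'}$ is not to its left. It follows that $Q$ stays inside $W_j$. Hence $Q$ consists of chain edges and of edges of backward stretches, and every junction that it passes through is ordinary.

Remove from $L$ the part of $P$ between $z_i$ and $z_{i'}$, and send a unit of flow along $Q$ instead. This adds the chain edges of $Q$ to $L$ and removes its lane edges. The result is again a flow, and we compare costs. Recall that all junctions at one vertex contribute to its imbalance with the same sign.
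\begin{itemize}
\item Adding or removing a pair outside a junction changes no imbalance.
\item Each junction of $P$ strictly between $z_i$ and $z_{i'}$ no longer contributes, so it lowers the cost by $2$.
\item At each junction that $Q$ passes through, one lane edge is removed and one chain edge is added. Its contribution becomes zero, so it lowers the cost by $2$.
\item At $z_i$, the imbalance has absolute value at least $2$. Removing the edge of $P$ moves it one step towards zero, and the first edge of $Q$ changes it by one. So its absolute value does not grow. The same holds at $z_{i'}$.
\end{itemize}
As the cost of $L$ is minimum, $i=p$ and $i'=p+1$, and $Q$ passes through no junction.

Now $z_p$ is a sink of $P$, so its imbalance is negative. If the first edge of $Q$ were a chain edge, adding it would move this imbalance a second step towards zero and lower the cost. So the first edge of $Q$ is a lane edge, and then all its edges are. The new flow therefore has fewer edges than $L$ and no larger cost, a contradiction.
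\end{claimproof}

\noindent\emph{The fan.}
Each window contains at least three junctions of $P$, and hence both a forward and a backward stretch of $P$. By Claim~\ref{cl:oneway}, the $K$ windows with odd index give $K$ nested cuts of $G'-b$ that separate $z_1$ from $z_N$. All edges of the first cut point to the left, all edges of the second to the right, and so on alternately. Every route from $z_1$ to $z_N$ in $G'-b$ therefore has at least $K-1$ reversals.

By Lemma~\ref{lem:alternation}, the digraph $G'$ has a fan of length $K-1$ with hub $\{b\}$, and hence so does $G^*$. All but at most $2t$ of the edges at $b$ in $G^*$ come from edges of $G$ with an end in $X$. Discard the at most $2t$ sources and sinks that have a feeder using one of the exceptional edges. Since $K-1-2t=(2t+1)m$, some $m$ consecutive ones remain. They form a fan of length $m$ with hub $X$ in $G$, and Lemma~\ref{lem:hub} completes the proof.
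\end{proof}

\section{Allowing a Bounded Number of Vertices of Large Degree}

Bounded degree and bounded treewidth imply bounded carving width \cite{Bie}. By \cite[Theorem 2.1]{GGW}, an integer-valued symmetric submodular function has a linked branch decomposition of optimal width. Apply this to the cut function of a digraph with an added isolated vertex, and root the tree at the leaf of that vertex. This gives the following.

\begin{lemma}\label{lem:carving}
For all $w,\theta$ there is $c$ such that every network $D$ of treewidth at most $w$ and maximum degree less than $\theta$ has a decomposition with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item Every edge $e$ satisfies $d_D(Y_e)\leq c$. Either it has no child and $|Y_e|\leq1$, or it has two children, whose sets partition $Y_e$.
\item Let $f$ lie below $e$, and suppose that $d_D(Y_g)\geq t$ for all edges $g$ on the path from $e$ to $f$, inclusive. Then $d_D(Y)\geq t$ whenever $Y_e\supseteq Y\supseteq Y_f$.
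\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:few}
Let $\Omega$ be a well-quasi-order and let $k,s,w,\theta$ be fixed. Consider the Eulerian $\Omega$-networks $G$ that have treewidth at most $w$, have at most $s$ unordered vertices, have no ordered vertex of degree at least $\theta$, and satisfy $Z_k\not\hookrightarrow G$. They are well-quasi-ordered.
\end{theorem}
\begin{proof}
Consider a sequence of such networks. We may assume that they have the same set $X$ of unordered vertices. We may also assume that the label of each $x\in X$, and the number of edges from $x$ to $x'$ for all $x,x'\in X$, are non-decreasing along the sequence.

For a network $G$ in the sequence, make $D=G-X$ into a network as follows. Every vertex $v$ keeps the order on its remaining edges. Its new label consists of its old label and a word. For each position in the order at $v$ in $G$, the word records the direction of the edge and whether it has an end in $X$, and if so which. There are finitely many such words, and we compare them by equality.

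An embedding of $G-X$ in $G'-X$, for $G'$ later in the sequence, extends to an embedding of $G$ in $G'$. Fix $X$ pointwise, map the edges inside $X$ to parallel edges, and map each edge between $v$ and $X$ to the edge in the same position at the image of $v$. So it suffices to verify the hypotheses of Corollary~\ref{cor:trees} for the networks $D$.

Take a decomposition of $D$ as in Lemma~\ref{lem:carving}, and call $d_D(Y_e)$ the \emph{width} of $e$. Let $f$ be an edge of width $t$, and let $e$ be the nearest edge strictly above $f$ of width at most $t$. If $e$ exists and has width exactly $t$, call it the \emph{predecessor} of $f$. Put $\beta(f)=0$ if $f$ has no predecessor. Otherwise put $\beta(f)=\beta(e)$ if $(Y_e,Y_f)$ is open, and $\beta(f)=\beta(e)+1$ if it is blocked.

By Lemma~\ref{lem:carving}(2), the sets of $f$ and its iterated predecessors form a corridor in $D$. Since $Z_k\not\hookrightarrow G$, Theorem~\ref{thm:corridor} gives a number $n$, depending only on $k,s,\theta$ and $c$, such that $\beta(f)<n$ for all $f$. Define
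\[
\omega(f)=n\cdot d_D(Y_f)+\beta(f).
\]

Let $(e,f)$ be $\omega$-linked. Then $e$ and $f$ have the same width and the same value of $\beta$, and no edge between them has smaller width. So $e$ is an iterated predecessor of $f$, and all consecutive pairs between them are open. Thus $(Y_e,Y_f)$ is open, and (a) holds.

For (b), consider a set $\AAA$ of edges whose torsos have labels from a well-quasi-order. The pieces at edges without children have at most two vertices, so they are well-quasi-ordered by Lemma~\ref{lem:small}. The torsos at the other edges of $\AAA$ have exactly three vertices, and they are well-quasi-ordered by the same lemma. An embedding between two of these torsos uses every vertex as a branch vertex. By Lemma~\ref{lem:glue}, it gives an embedding between the pieces.
\end{proof}

\section{Allowing Many Vertices of Large Degree}

For distinct vertices $u,v$, let $\lambda(u,v)$ be the minimum number of edges in a cut separating them. We use the theorem of Gomory and Hu \cite{GH} in the following form. For every connected graph $G$ there is a tree $T$ on $V(G)$ such that, for each edge $uv$ of $T$, the two components of $T-uv$ are the sides of a cut of $G$ with exactly $\lambda(u,v)$ edges. Call this number the \emph{weight} of $uv$. Then, for all distinct $u,v$, the value $\lambda(u,v)$ is the least weight on the path from $u$ to $v$ in $T$.

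\begin{lemma}[see \cite{DMMS}]\label{lem:clique}
If an Eulerian digraph has distinct vertices $x_1,\ldots,x_h$ with $\lambda(x_i,x_j)\geq2h^2$ for all $i\neq j$, then it weakly immerses $\vec K_h$.
\end{lemma}
\begin{proof}
Add a vertex $u$, joined to each of $x_1,\ldots,x_{h-1}$ by $h-1$ edges in each direction. Every cut separating $u$ from $x_h$ has at least $2(h-1)^2$ edges. By Lemma~\ref{lem:menger}, there are pairwise edge-disjoint directed paths, $h-1$ from $x_i$ to $x_h$ and $h-1$ from $x_h$ to $x_i$ for each $i<h$. Use one of each kind for the two edges between $x_i$ and $x_h$. Concatenate the others at $x_h$ to obtain the remaining edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Omega$ be a well-quasi-order. We may delete all loops and record their number in the label of their vertex. By Higman's Theorem we may consider connected digraphs only. We view each digraph $G$ as a network without ordered vertices, and we put $\theta=2h^2$.

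Take a Gomory--Hu tree of $G$ and contract its edges of weight at least $\theta$. Each node of the resulting tree is a set of vertices with pairwise $\lambda\geq\theta$. By Lemma~\ref{lem:clique}, it has fewer than $h$ vertices. Attach a top edge to any node. For an edge $e$, let $Y_e$ be the set of vertices in the nodes below $e$. This is a decomposition of $G$, and $\omega(e)=d_G(Y_e)$ is less than $\theta$. We verify the hypotheses of Corollary~\ref{cor:trees}.

\begin{claim}\label{cl:free}
If $e$ is not the top edge, then $Y_e$ and its complement are free and induce connected subgraphs.
\end{claim}
\begin{claimproof}
The edge $e$ comes from an edge $uv$ of the Gomory--Hu tree, and $\delta_G(Y_e)$ is a minimum cut between $u$ and $v$. Both sides of such a cut in a connected graph are connected. By Lemma~\ref{lem:menger}, there are $d_G(Y_e)$ edge-disjoint directed paths between $u$ and $v$. Each uses exactly one edge of the cut, so their parts show that both sides are free.
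\end{claimproof}

To prove (a), let $(e,f)$ be $\omega$-linked with $\omega(e)=t$. We may assume that $e\neq f$, and then neither is the top edge, as $G$ is connected. In the Gomory--Hu tree, let $u$ be the upper end of $e$ and $v$ the lower end of $f$. The least weight on the path between them is $t$, so $\lambda(u,v)=t$. Lemma~\ref{lem:menger} gives $t$ edge-disjoint directed paths between $u$ and $v$. Each of them crosses each of the cuts $\delta_G(Y_e)$ and $\delta_G(Y_f)$ exactly once. So $(Y_e,Y_f)$ is open, and $G|Y_f$ embeds in $G|Y_e$.

To prove (b), consider a torso. It is Eulerian. Its unordered vertices are the root and the vertices of one node, so there are at most $h$ of them. Its ordered vertices have degree less than $\theta$. Ignoring an isolated root, the torso arises from $G$ by contracting pairwise disjoint sets, each of which is connected and free by Claim~\ref{cl:free}. Connectedness implies that the torso has treewidth at most $w$. Freeness implies that it strongly immerses in $G$: map each contracted set to its vertex $c$, and extend the edges along the given paths. Hence the torso does not strongly immerse $Z_k$.

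By Theorem~\ref{thm:few}, any set of torsos with labels from a well-quasi-order is therefore well-quasi-ordered. The sets of all child edges are free, so Lemma~\ref{lem:glue} turns embeddings of torsos into embeddings of pieces. This proves (b), and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Clearly (1) implies (2), and (2) implies (3) by Observation~\ref{obs:antichain}. The digraph $Z_k$ has treewidth at most two and only one vertex of degree larger than four, so it lies in $\UU(w,h)$. If $Z_k\notin\CCC$, it follows that no member of $\CCC$ strongly immerses $Z_k$. So (3) implies (1) by Theorem~\ref{thm:main}.
\end{proof}

The theorem also applies to digraphs that are not Eulerian. For a digraph $D$, let $D^+$ arise by adding a new vertex and joining it to $D$ by as few edges as are needed to make the result Eulerian.

\begin{corollary}
Let $\CCC$ be a class of digraphs of bounded degree and bounded treewidth. If there is $k$ such that $Z_k\not\hookrightarrow D^+$ for all $D\in\CCC$, then $\CCC$ is labelled well-quasi-ordered.
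\end{corollary}
\begin{proof}
The digraphs $D^+$ lie in some $\UU(w,h)$. Give the new vertex a label of its own and apply Theorem~\ref{thm:main}. A strong immersion that maps new vertex to new vertex restricts to a strong immersion between the original digraphs.
\end{proof}

\section{Allowing Large Complete Immersions}

We finish by proving Theorem~\ref{thm:second}. The construction encodes permutations, which are not well-quasi-ordered by pattern containment; see for instance \cite{SB}.

\begin{definition}
Let $\pi$ be a permutation of $\{1,\ldots,n\}$, where $n\geq2$. The digraph $L_\pi$ has vertices $u_1,\ldots,u_n,v_1,\ldots,v_n$, placed on a line from left to right in this order. It has a \emph{jump} from $u_i$ to $v_{\pi(i)}$ for each $i$. Between any two consecutive vertices it has as many edges from right to left as there are jumps across the gap between them. We use four pairwise incomparable labels: one for $u_n$, one for $v_1$, one for the other $u_i$ and one for the other $v_i$.
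\end{definition}

Every gap is crossed equally often in both directions, so $L_\pi$ is Eulerian. All edges pointing to the left join consecutive vertices. This has the following consequence.
\begin{equation}\label{eq:left}
\text{In a strong immersion in $L_\pi$, no trail moves to the left past a branch vertex.}
\end{equation}

\begin{lemma}\label{lem:noZ}
For every $\pi$ we have $Z_6\not\hookrightarrow L_\pi$.
\end{lemma}
\begin{proof}
Suppose otherwise, and identify the vertices of $Z_6$ with their images. Every $z_i$ with $i$ even has an edge to $b$. By \eqref{eq:left}, at most one of these vertices lies to the right of $b$. Similarly, at most one $z_i$ with $i$ odd lies to the left of $b$. These two exceptions meet at most four of the five edges of $Z_6-b$. A remaining edge runs from the right of $b$ to the left of $b$, contrary to \eqref{eq:left}.
\end{proof}

\begin{lemma}\label{lem:pattern}
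If there is a label-respecting strong immersion $\eta$ of $L_\pi$ in $L_\sigma$, then $\sigma$ contains $\pi$ as a pattern.
\end{lemma}
\begin{proof}
The labels force $\eta$ to respect the left and right halves, and to map the two middle vertices to the two middle vertices. By \eqref{eq:left}, a trail of $\eta$ that has taken a jump cannot return to the left half. Likewise, a trail from $\eta(v_{j+1})$ to $\eta(v_j)$ cannot leave the right half. Hence the edges from $u_{i+1}$ to $u_i$ and from $v_{j+1}$ to $v_j$ are mapped to trails without jumps. So $\eta$ preserves the order of the vertices.

The jump from $u_i$ to $v_j$, where $j=\pi(i)$, is mapped to a trail with exactly one jump. By \eqref{eq:left}, the tail of that jump lies at or to the left of $\eta(u_i)$, and strictly to the right of $\eta(u_{i-1})$ if $i>1$. Its head lies at or to the right of $\eta(v_j)$, and strictly to the left of $\eta(v_{j+1})$ if $j<n$. These $n$ jumps of $L_\sigma$ form the pattern $\pi$.
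\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
For $m\geq2$, let $F_m$ be the tree obtained from a path on $m$ vertices by attaching two leaves to each end. It is a caterpillar, and hence the inversion graph of some permutation $\pi_m$. No $F_m$ is an induced subgraph of another, so no $\pi_m$ is a pattern of another. By Lemma~\ref{lem:pattern}, the labelled digraphs $L_{\pi_m}$ form an antichain. By Lemma~\ref{lem:noZ}, none of them strongly immerses $Z_6$.

Since $F_m$ has maximum degree three, $|\pi_m(i)-i|\leq3$ for all $i$. List the vertices of $L_{\pi_m}$ as $u_1,v_1,u_2,v_2,\ldots$. Every edge not incident with $v_1$ joins two vertices at distance at most seven in this list. So $L_{\pi_m}$ has treewidth at most eight.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BPP} F.~Barbero, C.~Paul and M.~Pilipczuk. Strong immersion is a well-quasi-ordering for semicomplete digraphs. \emph{J. Graph Theory} 90 (2019).
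\bibitem{Bie} D.~Bienstock. On embedding graphs in trees. \emph{J. Combin. Theory Ser. B} 49 (1990).
\bibitem{CKK25} D.~Cavallaro, K.~Kawarabayashi and S.~Kreutzer. Well-quasi-ordering Eulerian digraphs embeddable in surfaces by strong immersion. arXiv:2509.26260, 2025.
\bibitem{CKK26} D.~Cavallaro, K.~Kawarabayashi and S.~Kreutzer. Well-quasi-ordering Eulerian digraphs: bounded carving width. arXiv:2605.07468, 2026.
\bibitem{CS} M.~Chudnovsky and P.~Seymour. A well-quasi-order for tournaments. \emph{J. Combin. Theory Ser. B} 101 (2011).
\bibitem{DMMS} M.~DeVos, J.~McDonald, B.~Mohar and D.~Scheide. A note on forbidding clique immersions. \emph{Electron. J. Combin.} 20(3) (2013).
\bibitem{Ding} G.~Ding. Subgraphs and well-quasi-ordering. \emph{J. Graph Theory} 16 (1992).
\bibitem{GGW} J.~F.~Geelen, A.~M.~H.~Gerards and G.~Whittle. Branch-width and well-quasi-ordering in matroids and graphs. \emph{J. Combin. Theory Ser. B} 84 (2002), 270--290.
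\bibitem{GH} R.~E.~Gomory and T.~C.~Hu. Multi-terminal network flows. \emph{J. Soc. Indust. Appl. Math.} 9 (1961).
\bibitem{Hig} G.~Higman. Ordering by divisibility in abstract algebras. \emph{Proc. London Math. Soc.} (3) 2 (1952).
\bibitem{Joh} T.~Johnson. \emph{Eulerian Digraph Immersion}. PhD thesis, Princeton University, 2002.
\bibitem{Kru} J.~B.~Kruskal. Well-quasi-ordering, the tree theorem, and Vazsonyi's conjecture. \emph{Trans. Amer. Math. Soc.} 95 (1960).
\bibitem{LM} C.-H.~Liu and I.~Muzi. Well-quasi-ordering digraphs with no long alternating paths by the strong immersion relation. \emph{J. Combin. Theory Ser. B} 158 (2023).
\bibitem{LT} C.-H.~Liu and R.~Thomas. Robertson's conjecture I. Well-quasi-ordering bounded tree-width graphs by the topological minor relation. Preprint, 2020.
\bibitem{LuM} C.~Lunel and C.~Maria. Well-quasi-orders on embedded planar graphs. Preprint, 2025.
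\bibitem{GM4} N.~Robertson and P.~D.~Seymour. Graph minors. IV. Tree-width and well-quasi-ordering. \emph{J. Combin. Theory Ser. B} 48 (1990), 227--254.
\bibitem{GM20} N.~Robertson and P.~D.~Seymour. Graph minors. XX. Wagner's conjecture. \emph{J. Combin. Theory Ser. B} 92 (2004).
\bibitem{GM23} N.~Robertson and P.~D.~Seymour. Graph minors. XXIII. Nash-Williams' immersion conjecture. \emph{J. Combin. Theory Ser. B} 100 (2010), 181--205.
\bibitem{SB} D.~A.~Spielman and M.~B\'ona. An infinite antichain of permutations. \emph{Electron. J. Combin.} 7 (2000).
\end{thebibliography}

\end{document}
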